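\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\U}{\mathbf U}
\newcommand{\f}{\mathbf f}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Iev}{I_{\mathrm{ev}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title{The universal deformation of a generalized Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

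\begin{abstract}
Let $\fk$ be the fixed point subalgebra of the Chevalley involution of a symmetrizable Kac--Moody algebra of indefinite type. We classify the deformations of the augmented associative algebra $U(\fk)$. The universal deformation and its base are given by explicit equations, and the base can be non-reduced. If no column of the Cartan matrix is even, as for $E_{10}$, then every formal deformation of $U(\fk)$ is a split $\imath$quantum group. We also prove that the Lie algebra $\fk$ is rigid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be the complex Kac--Moody algebra of a symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$. The elements $B_i=e_i+f_i$ generate the fixed point subalgebra $\fk$ of a Chevalley involution. By \cite{Be89, St18}, its defining relations are
\begin{equation}\label{eq:Serre}
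(\ad B_i-a_{ij})(\ad B_i-a_{ij}-2)\cdots(\ad B_i+a_{ij})\,B_j=0\qquad(i\ne j).
\end{equation}
For $A$ of type $A_1^{(1)}$ this is the Onsager algebra, and in general $\fk$ is called a generalized Onsager algebra. In type $E_{10}$ it is the complexification of the algebra $K(E_{10})$ studied in supergravity; cf. \cite{KNV18}.

The theory of quantum symmetric pairs \cite{Le02, Ko14} provides a deformation of $U(\fk)$, known as the split $\imath$quantum group or generalized $q$-Onsager algebra \cite{BB10}. Its relations were determined for arbitrary $A$ in \cite{CLW18}; see \cite{DC19, KY21} for other forms. A basic problem is to decide whether this deformation is nontrivial, and whether there are others.

When $\fk$ is finite-dimensional and semisimple, all formal deformations of the algebra $U(\fk)$ are trivial by Whitehead's lemma. Accordingly, the uniqueness theorems of Letzter \cite[Theorem 7.5]{Le02} and of De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY20} concern deformations equipped with a coideal embedding or a quasi-coaction. Both are limited to finite type. In infinite type, the closest results we know of treat the nilpotent algebra $\n\subset\g$. Fialowski \cite{Fi84} studied its deformations in affine type, and Morita and Zhao \cite{MZ08} found its derivations in all symmetrizable types. To our knowledge, the deformations of $\fk$ and of $U(\fk)$ have not been determined for any matrix of indefinite type.

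\subsection{}
In this paper we solve the problem for every indecomposable symmetrizable matrix of indefinite type; see Theorem~\ref{thm:main}. We assume no coaction, grading or filtration on the deformation. We ask only that the counit be deformed along with the product, and even this is automatic unless $A$ has an even column.

Call a node $j$ \emph{even} if $a_{ij}$ is even for all $i$. Attach a parameter $t_j$ to every node and a second parameter $\kappa_j$ to every even node, and set $\kappa_j=0$ at the other nodes. The universal deformation is generated by elements $\ell_i$, subject to
\begin{equation}\label{eq:intro}
(\ad \ell_i-a_{ij})(\ad \ell_i-a_{ij}-2)\cdots(\ad \ell_i+a_{ij})\,b_j=0,
\end{equation}
where
\[
b_j=\frac{\sinh(\sqrt{t_j}\,\ell_j)}{\sqrt{t_j}}+\kappa_j\frac{\cosh(\sqrt{t_j}\,\ell_j)-1}{t_j}.
\]
Its base is cut out by the equations
\begin{equation}\label{eq:F}
F_{ij}:=\prod_{\substack{0<k\le -a_{ji}\\ k\equiv a_{ji}\ (2)}}\big(a_{ij}^2\,t_i-k^2t_j\big)=0\qquad(i\neq j,\ a_{ij}\ne0).
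\end{equation}

\subsection{}
The proof has three parts. First we show that $\HH^2(U(\n))$, with coefficients in the augmentation ideal, lives in weights which are sums of negative simple roots. This forces every deformation of $U(\fk)$ to have relations no longer than \eqref{eq:Serre}.

Next we use the Jordan decomposition of the inner derivation attached to a lift of $B_i$. Its nilpotent part is again inner, and the bound on the relations shows that it is given by a cubic polynomial in $B_i$. This produces the parameters $t_i$ and $\kappa_i$.

Finally we decide when the relations \eqref{eq:intro} are flat. As usual (cf. \cite{BG96}), this amounts to lifting syzygies. Each minimal syzygy of the Serre relations says that one relation generates a finite-dimensional $\mathfrak{sl}_2$-module of the expected size. The only obstruction to lifting it is one of the $F_{ij}$.

\subsection{}
The classification has the following consequences.

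If there is no even node, every deformation of $U(\fk)$ over $\C[[\hbar]]$ is a split $\imath$quantum group, for a unique value of $(\log q)^2$ (Corollary~\ref{cor:formal}). This applies to $E_{10}$, $E_{11}$ and all simply laced indefinite diagrams.

For $q\neq1$, the $\imath$quantum group is never isomorphic to $U(\fk)[[\hbar]]$. On the other hand $H^2(\fk,\fk)=0$, so that $\fk$ has no nontrivial deformation as a Lie algebra (Theorem~\ref{thm:rigid}).

For some matrices there are first order deformations which do not extend to formal ones. Corollary~\ref{cor:base} says exactly when this happens.

\subsection{}
Section~\ref{sec:prelim} sets up notation. In Section~\ref{sec:main} we state the main results and deduce them from three propositions. These are proved in Sections~\ref{sec:vanish}, \ref{sec:flat} and \ref{sec:standard}. Appendix~\ref{sec:app} compares our relations with those of \cite{CLW18}.

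\section{Preliminaries}\label{sec:prelim}

\subsection{Kac--Moody algebras}
Throughout, $A$ is indecomposable and of indefinite type, and $d_ia_{ij}=d_ja_{ji}$ for positive integers $d_i$. We write $m_{ij}=-a_{ij}$ for $i\ne j$, and $\Iev$ for the set of even nodes. Let $\alpha_i$ and $h_i$ be the simple roots and coroots. Let $Q$ be the root lattice and $Q_+=\sum_i\N\alpha_i$, and write $\mu\le\nu$ if $\nu-\mu\in Q_+$. An element $\mu\in Q$ is \emph{dominant} if $\mu(h_i)\ge0$ for all $i$. We use the following facts from \cite[Theorems 4.3 and 5.6, Propositions 5.5 and 1.7]{Kac90}.
\begin{itemize}
\item[(K1)] The only dominant element of $Q_+$ is $0$.
\item[(K2)] There are positive roots $\beta$ of arbitrarily large height with $\beta(h_i)<0$ for all $i$.
\item[(K3)] An ideal of $\g$ either contains $[\g,\g]$ or lies in the center $\mathfrak c$.
\end{itemize}

Let $\n$ be the sum of the positive root spaces. For $s\in I$, let $\fu_s$ be the sum of those other than $\C e_s$. By the theorem of Garland and Lepowsky \cite{GL76}, the spaces $H_p(\fu_s)$ are finite-dimensional. Moreover, $H_p(\n)$ is a sum of lines of weights $\rho-w\rho$, one for each Weyl group element $w$ of length $p$. Here $\rho(h_i)=1$ for all $i$.

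Let $T$ be the free algebra on letters $b_i$ of weight $\alpha_i$. Then $\f:=U(\n)$ equals $T/J$, where $J$ is generated by the Serre elements
\[
S_{ij}=(\ad b_i)^{m_{ij}+1}b_j,\qquad\text{of weight}\quad \sigma_{ij}=(m_{ij}+1)\alpha_i+\alpha_j .
\]
Let $\Sigma$ be the set of pairs $(i,j)$ with $i\neq j$. When $a_{ij}=0$ we identify $(i,j)$ with $(j,i)$, since the two relations then differ by a sign. The weights $\sigma_p$, for $p\in\Sigma$, are the weights of $H_2(\n)$.

Put $M=T\otimes\C\Sigma\otimes T$, with $p$ in weight $\sigma_p$. A \emph{syzygy} is an element of the kernel $K$ of the map $M\to T$, $a\otimes p\otimes a'\mapsto aS_pa'$.

\subsection{The algebra $U(\fk)$}
For $m\in\N$, set
\[
E_m=\{-m,-m+2,\dots,m\},\qquad P_m(y)=\prod_{k\in E_m}(y-k).
\]
Thus \eqref{eq:Serre} reads $P_{m_{ij}}(\ad B_i)B_j=0$. By \cite[\S2]{St18}, these relations present $\fk$, and the filtration by length has associated graded Lie algebra $\n$. (The generators in \cite{St18} correspond to $\sqrt{-1}B_i$.)

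Let $\U=U(\fk)$. We denote by $\U_{>0}$, $\f_{>0}$ and $T_{>0}$ the augmentation ideals. The operator $\ad B_i$ is diagonalizable on $\U$ with integer eigenvalues. We write $B_j=\sum_{k\in E_{m_{ij}}}B_j^{(k)}$ for the decomposition into eigenvectors. All of these are nonzero.

Fix a set $\cW$ of words whose images form a basis of $\f$. The same words in the $B_i$ form a basis of $\U$. Hence $\U=\bigoplus_{\beta\in Q_+}\U^\beta$ as a vector space, with $\U^\beta\cong\f_\beta$. The product of elements of $\U^\beta$ and $\U^{\beta'}$ is their product in $\f$, plus terms of weight $<\beta+\beta'$.

\subsection{Cochains}
A \emph{$1$-cochain} is a family $u=(u_i)_{i\in I}$ in $\U_{>0}$, and a \emph{$2$-cochain} is a family $r=(r_p)_{p\in\Sigma}$ in $\U_{>0}$. For $\mu\in Q$, let $u_i^\mu\in\f$ be the component of $u_i$ of weight $\alpha_i+\mu$. Let $r_p^\mu\in\f$ be the component of $r_p$ of weight $\sigma_p+\mu$. The \emph{degrees} of a cochain are those $\mu$ for which some such component is nonzero.

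A cochain is \emph{nonpositive} if its degrees lie in $-Q_+$. Otherwise it has a maximal degree outside $-Q_+$. A nonpositive $1$-cochain has the form $u_i=c_iB_i$ with $c_i\in\C$. A $2$-cochain is nonpositive exactly when each $r_{ij}$ is a linear combination of the elements
\begin{equation}\label{eq:nonpos}
B_i^aB_jB_i^{c}\quad(a+c\le m_{ij}+1),\qquad B_i^a\quad(1\le a\le m_{ij}+1).
\end{equation}

For $\eta^2=0$, define the $2$-cochain $\delta u$ by
\[
P_{m_{ij}}\big(\ad(B_i+\eta u_i)\big)(B_j+\eta u_j)=\eta\,(\delta u)_{ij}.
\]
It vanishes on the \emph{inner} cochains $([z,B_i])_i$. Every degree of $\delta u$ is at most some degree of $u$. If $\mu$ is a maximal degree of $u$, then
\begin{equation}\label{eq:topdelta}
(\delta u)_p^\mu=D(S_p),\quad\text{where $D:T\to\f$ is the derivation with } D(b_i)=u_i^\mu .
\end{equation}
Only finitely many possible degrees lie below a given one. So any procedure which repeatedly trades a maximal degree for smaller ones terminates.

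\subsection{Deformations}
Let $\cO$ be a commutative Artinian local $\C$-algebra with maximal ideal $\m$ and residue field $\C$. A \emph{deformation} of $\U$ over $\cO$ is an $\cO$-algebra $\cU$, free as a module, with an isomorphism $\cU/\m\cU\cong\U$. It is \emph{augmented} if it comes with an $\cO$-algebra map $\varepsilon:\cU\to\cO$ lifting the counit. An \emph{equivalence} is an isomorphism respecting these data. Deformations over $\C[[\hbar]]$ are understood to be $\hbar$-adically complete.

For any lifts of the $B_i$ to $\cU$, the words of $\cW$ in these lifts form an $\cO$-basis of $\cU$.

\section{The universal deformation and a vanishing theorem}\label{sec:main}

\subsection{Deformed Serre relations}
For $t,\kappa\in\m$, consider the polynomial
\[
x(X)=\frac{\sinh(\sqrt t\,X)}{\sqrt t}+\kappa\,\frac{\cosh(\sqrt t\,X)-1}{t}
=X+\frac\kappa2X^2+\frac t6X^3+\cdots .
\]
It is invertible under composition, and it satisfies $x''=tx+\kappa$ and $(x')^2=1+2\kappa x+tx^2$. Put $s_k=\sinh(k\sqrt t)/\sqrt t$ and $c_k=(\cosh(k\sqrt t)-1)/t$. Then
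\[
x(X\pm k)=x(X)\pm s_kx'(X)+c_kx''(X).
\]
Using $s_k^2=2c_k+tc_k^2$, we find that for $R=x(X)$ the product $(L-x(X+k))(L-x(X-k))$ equals
\[
\Phi_k(L,R)=(L-R)^2-2c_k\big(tLR+\kappa(L+R)\big)+\kappa^2c_k^2-s_k^2 .
\]
Define
\[
\Pi_m(L,R)=(L-R)^{\epsilon}\prod_{0<k\in E_m}\Phi_k(L,R),
\]
where $\epsilon=1$ for $m$ even and $\epsilon=0$ for $m$ odd. Now $x(Y)-x(X+k)$ is $Y-X-k$ times an element of $1+\m[X,Y]$. Hence
\begin{equation}\label{eq:unit}
\Pi_m(x(Y),x(X))=v\cdot P_m(Y-X),\qquad v\in 1+\m[X,Y],
\end{equation}
and $v$ is invertible.

A \emph{parameter} over $\cO$ is a family $(t_i,\kappa_i)_{i\in I}$ in $\m$ with $\kappa_i=0$ for $i\notin\Iev$. We write $x_i$ and $\Pi^i_m$ for the polynomials attached to $(t_i,\kappa_i)$. Let $L_i$ and $R_i$ denote left and right multiplication by $b_i$. Set
\[
\Theta_{ij}=\Pi^i_{m_{ij}}(L_i,R_i)\,b_j\in\cO\otimes T,\qquad
\cU_{t,\kappa}=(\cO\otimes T)/(\Theta_{ij}),
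\]
with the augmentation $b_i\mapsto0$. Put $\ell_i=x_i^{-1}(b_i)$. By \eqref{eq:unit}, the relation $\Theta_{ij}=0$ is equivalent to $P_{m_{ij}}(\ad\ell_i)b_j=0$, which is \eqref{eq:intro}.

The definition of $\Phi_k$ gives the following property.
\begin{itemize}
\item[(P)] Each word in $\Theta_{ij}$ contains $b_j$ once and $b_i$ some number $d\le m_{ij}+1$ of times. If $i\notin\Iev$, then $d\equiv m_{ij}+1\pmod2$.
\end{itemize}

For $\xi\in\cO\otimes M$, let $\Theta(\xi)\in\cO\otimes T$ be its image under $a\otimes p\otimes a'\mapsto a\Theta_pa'$. Modulo $\m$ and lower weights, $\Theta_p$ equals $S_p$. Induction on $\tau$ and Nakayama's lemma therefore give
\begin{equation}\label{eq:rewrite}
\cO\otimes T_{\le\tau}=\Theta(\cO\otimes M_{\le\tau})+\sum_{w\in\cW,\ \mathrm{wt}(w)\le\tau}\cO w .
\end{equation}
In particular, $\cW$ spans $\cU_{t,\kappa}$.

\begin{rem}
For $m=2$, the relation $\Theta_{ij}=0$ is a tridiagonal relation in the sense of Terwilliger \cite{Te01}. Products of quadratic polynomials like $\Pi_m$ appear in the higher order $q$-Dolan--Grady relations of Baseilhac and Vu \cite{BV13}.
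\end{rem}

\subsection{The main theorem}
Recall the polynomials $F_{ij}$ from \eqref{eq:F}.

\begin{thm}\label{thm:main}
Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of indefinite type.
\begin{enumerate}
\item The algebra $\cU_{t,\kappa}$ is a deformation of $\U$ if and only if $F_{ij}=0$ for all $i\ne j$ with $a_{ij}\neq0$.
\item Every augmented deformation of $\U$ over $\cO$ is equivalent to $\cU_{t,\kappa}$ for a unique parameter $(t,\kappa)$.
\end{enumerate}
Thus the functor of augmented deformations of $U(\fk)$ is pro-represented by
\[
\Lambda=\C[[\,t_i\ (i\in I),\ \kappa_j\ (j\in\Iev)\,]]\big/(F_{ij}).
\]
\end{thm}

The proof is given in \S\ref{subsec:proof}.

\subsection{Three propositions}
The first proposition concerns Hochschild cohomology. The subscript $\mu$ denotes the weight.

\begin{prop}\label{prop:vanish}
We have $\HH^0(\f,\f_{>0})=0$. Moreover,
\[
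\HH^1(\f,\f_{>0})_\mu=0\quad\text{for }\mu\ne0,\qquad
\HH^2(\f,\f_{>0})_\mu=0\quad\text{for }\mu\notin-Q_+ .
\]
\end{prop}

\begin{prop}\label{prop:flat}
The algebra $\cU_{t,\kappa}$ is a deformation of $\U$ if and only if all the $F_{ij}$ vanish.
\end{prop}

A \emph{standard system} in an augmented deformation $\cU$ consists of a parameter $(t,\kappa)$ and of lifts $b_i\in\ker\varepsilon$ of the $B_i$ which satisfy all relations $\Theta_{ij}=0$.

\begin{prop}\label{prop:standard}
Every augmented deformation $\cU$ has a standard system. Any two standard systems have the same parameter and are conjugate by an element of $1+\m\cU$.
\end{prop}

Proposition~\ref{prop:vanish} is used in the proof of Proposition~\ref{prop:standard}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
Part (1) is Proposition~\ref{prop:flat}. A standard system in $\cU$ defines a homomorphism $\cU_{t,\kappa}\to\cU$. It sends the spanning set $\cW$ to a basis, so it is an equivalence. Conversely, an equivalence $\cU_{t,\kappa}\to\cU$ yields a standard system. Part (2) now follows from Proposition~\ref{prop:standard}. \qed

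\subsection{The base and formal deformations}
Let $c(A)$ be the number of connected components of the graph on $I$ in which $i$ and $j$ are joined when $0<\min(m_{ij},m_{ji})\le2$.

\begin{cor}\label{cor:base}
The reduced ring of $\Lambda$ is $\C[[t,\kappa_j\ (j\in\Iev)]]$, with $t_i=d_i^2t$. We have
\[
\dim\HH^2(\U,\U_{>0})=c(A)+|\Iev| .
\]
The ring $\Lambda$ is reduced if and only if $c(A)=1$.
\end{cor}

\begin{proof}
Suppose that $F_{ij}=F_{ji}=0$ in a domain. Then $m_{ij}^2t_i=k^2t_j$ and $m_{ji}^2t_j=l^2t_i$, with $0<k\le m_{ji}$ and $0<l\le m_{ij}$. So either $t_i=t_j=0$, or $kl=m_{ij}m_{ji}$ and hence $k=m_{ji}$. In both cases $t_i/d_i^2=t_j/d_j^2$. Conversely, this equality implies $F_{ij}=0$. This proves the first claim.

The space $\HH^2(\U,\U_{>0})$ classifies augmented first order deformations, so it is the tangent space of $\Lambda$. The homogeneous polynomial $F_{ij}$ is linear exactly when $m_{ji}\le2$, and it is then a nonzero multiple of $t_i/d_i^2-t_j/d_j^2$. The remaining claims follow.
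\end{proof}

For example, $\Lambda=\C[[t]]$ in type $E_{10}$. For the rank two matrix with $a_{12}=a_{21}=-3$, we get
\[
\Lambda=\C[[t_1,t_2]]\big/\big(t_1(t_1-t_2),\ t_2(t_1-t_2)\big).
\]

For $t\in\hbar\C[[\hbar]]$, let $\U^\imath_t$ be the deformation over $\C[[\hbar]]$ with $t_i=d_i^2t$ and $\kappa=0$. Appendix~\ref{sec:app} shows that it is the $\hbar$-adic form of the split $\imath$quantum group with $q=e^{\sqrt t}$.

\begin{cor}\label{cor:formal}
\begin{enumerate}
\item The augmented deformations of $\U$ over $\C[[\hbar]]$ are classified by arbitrary elements $t$ and $\kappa_j$ $(j\in\Iev)$ of $\hbar\C[[\hbar]]$.
\item If $t\ne0$, the $\C[[\hbar]]$-algebra $\U_t^\imath$ is not isomorphic to $\U[[\hbar]]$.
\item If $\Iev=\emptyset$, every deformation of $\U$ has a unique augmentation. Hence every deformation over $\C[[\hbar]]$ is equivalent to $\U^\imath_t$ for a unique $t$.
\end{enumerate}
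\end{cor}

\begin{proof}
(1) By the conjugacy in Proposition~\ref{prop:standard}, standard systems modulo the powers of $\hbar$ can be chosen compatibly. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:base}.

(2) Suppose that there is an isomorphism. After composing with an automorphism of $\U$, we may assume that it is the identity modulo $\hbar$. It carries $\varepsilon$ to a character $\chi:\fk\to\hbar\C[[\hbar]]$. The automorphism of $\U[[\hbar]]$ given by $y\mapsto y+\chi(y)$, for $y\in\fk$, carries $\chi$ to the counit. So $t=0$ by (1).

(3) The obstructions to lifting an augmentation lie in $H^2(\fk,\C)$, and two lifts differ by an element of $H^1(\fk,\C)$. Since $P_m(0)\neq0$ for odd $m$, a character of $\fk$ kills $B_j$ for all $j\notin\Iev$. So $H^1(\fk,\C)=0$.

Let $\hat\fk$ be a central extension of $\fk$ by $\C$. The operator $\ad B_s$ on $\hat\fk$ is diagonalizable, because its nilpotent part is given by a character of $\fk$. The involutions $(-1)^{\ad B_s}$ of $\hat\fk$ commute, because their commutators are also given by characters. Each $B_j$ is a joint eigenvector for them, with a nontrivial character since $j\notin\Iev$. So it has a unique lift $\hat B_j$ which is a joint eigenvector.

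The eigenvalues of $\ad B_s$ occurring in $\hat B_j$ lie in $E_{m_{sj}}\cup\{0\}$ and are congruent to $m_{sj}$ modulo $2$. Hence they lie in $E_{m_{sj}}$. Thus the $\hat B_j$ satisfy \eqref{eq:Serre}, and the extension splits.
\end{proof}

\subsection{Rigidity}
None of these deformations comes from a deformation of the Lie bracket. The next theorem is proved in \S\ref{subsec:rigid}.

\begin{thm}\label{thm:rigid}
We have $H^2(\fk,\fk)=0$. In particular, every formal deformation of the Lie algebra $\fk$ is trivial.
\end{thm}

\section{The vanishing theorem}\label{sec:vanish}

In this section we prove Proposition~\ref{prop:vanish}. By the PBW theorem,
\[
\HH^q(\f,\f_{>0})=\bigoplus_{n\ge1}H^q(\n,\Sym^n\n),
\]
compatibly with weights. We regard $\n$ as a subalgebra of $\bar\g=\g/\mathfrak c$.

\subsection{Two tools}
Fix $s\in I$ and write $\fu=\fu_s$. Let $\mathfrak l$ be the span of $e_s$, $f_s$ and the Cartan subalgebra. A module over $\mathfrak l$, or over $\mathfrak l+\fu$, is \emph{$s$-integrable} if it is a weight module on which $e_s$ and $f_s$ are locally nilpotent. Highest and lowest weights below refer to this copy of $\mathfrak{sl}_2$.

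\begin{lem}\label{lem:HS}
Let $V$ be an $s$-integrable $(\mathfrak l+\fu)$-module. Then $H^q(\fu,V)$ is $s$-integrable. If $\nu(h_s)<0$ and $H^q(\n,V)_\nu\ne0$, then $\nu+\alpha_s$ is a lowest weight of $H^{q-1}(\fu,V)$.
\end{lem}

\begin{proof}
Grade $U(\fu)$ by the sum of the coefficients of the simple roots other than $\alpha_s$. Its graded pieces are finite-dimensional semisimple $\mathfrak l$-modules. So the minimal free resolution $U(\fu)\otimes H_\bullet(\fu)$ of $\C$ can be chosen $\mathfrak l$-equivariant. Hence $H^q(\fu,V)$ is a subquotient of $H_q(\fu)^*\otimes V$, which is $s$-integrable.

The Hochschild--Serre spectral sequence gives an exact sequence
\[
0\to H^1\big(\C e_s,H^{q-1}(\fu,V)\big)\to H^q(\n,V)\to H^q(\fu,V)^{e_s}\to0 .
\]
The weights of the last term are nonnegative on $h_s$. The first term is the cokernel of $e_s$, with weights shifted by $-\alpha_s$.
\end{proof}

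\begin{lem}\label{lem:far}
Let $z\in\Sym^n\bar\g$ with $n\ge1$, and let $\fa$ be $\n$ or $\fu$.
\begin{enumerate}
\item If $\fu\cdot z=0$, then $z=0$.
\item If $n\ge2$ and $\fu\cdot z\subset\Sym^n\fa$, then $z\in\Sym^n\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $\g$ which commute with all root spaces of sufficiently large height form an ideal. By (K2) it contains no $h_i$, so by (K3) it lies in $\mathfrak c$.

View $z$ as a symmetric tensor whose factors have heights in $[-N,N]$. Let $y$ be a root vector of height $>2N$. Then $y\cdot z=\sum_a y^{(a)}z$, where $y^{(a)}$ acts on the $a$-th factor. In $y^{(a)}z$ only the $a$-th factor has height $>N$, so the $n$ summands lie in different multigraded components.

In case (1) we get $y^{(1)}z=0$ for all such $y$, and hence $z=0$. In case (2), let $\pi$ be the projection $\bar\g\to\bar\g/\fa$ applied to the second factor. We get $y^{(1)}\pi z=0$ for all such $y$, and hence $\pi z=0$. By symmetry, $z\in\Sym^n\fa$.
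\end{proof}

Part (1) shows that $\HH^0(\f,\f_{>0})=0$.

\subsection{First cohomology}
The case $\fa=\n$, $n=1$ of the next lemma is contained in \cite{MZ08}.

\begin{lem}\label{lem:H1}
Let $\fa$ be $\n$ or $\fu$. Then $H^1(\n,\Sym^n\fa)=0$ for $n\ge2$. The only possible weights of $H^1(\n,\fa)$ are $0$ and, if $\fa=\fu$, also $\alpha_s$.
\end{lem}

\begin{proof}
Let $D:\n\to\Sym^n\fa$ be a nonzero derivation of weight $\nu$, where $n\ge1$. Choose $i$ with $D(e_i)\ne0$, so that $\nu+\alpha_i\in Q_+$.

Suppose that $\nu$ is dominant. The coefficient of $\alpha_i$ in $\nu$ cannot be $-1$, as this would give $\nu(h_i)\le-2$. So $\nu\in Q_+$, and $\nu=0$ by (K1). Then $D(e_i)$ has weight $\alpha_i$, which forces $n=1$.

Suppose instead that $\nu(h_k)<0$ for some $k$. Apply Lemmas~\ref{lem:HS} and \ref{lem:far}(1) at the node $k$. They give $H^1(\n,\Sym^n\bar\g)_\nu=0$. So $D(y)=y\cdot z$ for some $z\in\Sym^n\bar\g$ of weight $\nu$. If $n\ge2$, then $z\in\Sym^n\fa$ by Lemma~\ref{lem:far}(2). If $n=1$, then $\nu$ is a root, and it is positive because $\nu+\alpha_i$ is a positive root. So $z\in\fa$, unless $\fa=\fu$ and $\nu=\alpha_s$.
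\end{proof}

Taking $\fa=\n$ proves the statement about $\HH^1$.

\begin{lem}\label{lem:list}
Let $n\ge0$ and $\nu(h_s)<0$. If $H^2(\n,\Sym^n\fu)_\nu\ne0$, then $\nu$ is $-\alpha_s$, or $-2\alpha_s$, or $-\sigma_{sj}$ for some $j\ne s$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:HS}, it suffices to find the lowest weights of $H^1(\fu,\Sym^n\fu)$. For $n=0$ this module is dual to $\fu/[\fu,\fu]$, so they are the $-\alpha_j-m_{sj}\alpha_s$.

For $n\ge1$ we have $H^0(\fu,\Sym^n\fu)=0$, and hence
\[
H^1(\fu,\Sym^n\fu)^{e_s}=H^1(\n,\Sym^n\fu).
\]
By Lemma~\ref{lem:H1}, the only possible highest weights are $0$ and $\alpha_s$. So the only possible lowest weights are $0$ and $-\alpha_s$.
\end{proof}

\subsection{Second cohomology}
Let $\mu\notin-Q_+$. We show that $H^2(\n,\Sym^n\n)_\mu=0$. For any $s$, the $\n$-module $\Sym^n\n$ is filtered by the degree in $e_s$. The $k$-th quotient is $\Sym^{n-k}\fu_s$, with weights shifted by $k\alpha_s$.

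\medskip\noindent\underline{Case I: $\mu$ is not dominant.}
Choose $s$ with $\mu(h_s)<0$. If the cohomology is nonzero, then $\mu-k\alpha_s$ is listed in Lemma~\ref{lem:list} for some $k\ge0$. So $\mu=a\alpha_s$ or $\mu=a\alpha_s-\alpha_j$ for an integer $a$. In either case $\mu(h_s)<0$ forces $a<0$. This contradicts $\mu\notin-Q_+$.

\medskip\noindent\underline{Case II: $\mu$ is dominant.}
A class in $H^2(\n,V)_\mu$ is represented by a homomorphism $r$ from the relation module of $\n$ to $V$. This is determined by its values $r_p\in V_{\mu+\sigma_p}$ on the Serre elements. The coboundaries come from derivations of the free Lie algebra, which are determined by elements of the spaces $V_{\mu+\alpha_i}$.

Take $V=\Sym^n\n$ and suppose that $r_{sj}\ne0$. Then $\mu+\sigma_{sj}\in Q_+$, so $\mu$ can have negative coefficients only at $s$ and $j$. By (K1) it has at least one. It cannot have exactly one, since it would not be dominant at that node. So both coefficients are negative, and $\mu$ has a positive coefficient at some third node.

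It follows that $r_p=0$ for $p\ne(s,j),(j,s)$, and that $r_{js}$ does not involve $e_s$. Let $k$ be the degree of $r_{sj}$ in $e_s$. Then $r$ takes values in the $k$-th step of the filtration. It induces a cocycle $r'$ of weight $\nu=\mu-k\alpha_s$ with values in $V'=\Sym^{n-k}\fu_s$, and $r'_{sj}\ne0$.

Since $\nu$ has two negative coefficients, $V'_{\nu+\alpha_i}=0$ for all $i$. Thus $r'$ is not a coboundary. Since $\nu$ has a positive coefficient, it is not listed in Lemma~\ref{lem:list}. Hence $\nu(h_s)\ge0$, and so $(\nu+\sigma_{sj})(h_s)\ge m_{sj}+2$. The representation theory of $\mathfrak{sl}_2$ now gives
\[
r'_{sj}\in V'_{\nu+\sigma_{sj}}=e_s^{m_{sj}+1}\,V'_{\nu+\alpha_j}=0,
\]
a contradiction. This completes the proof of Proposition~\ref{prop:vanish}. \qed

\section{Flatness of the deformed Serre relations}\label{sec:flat}

In this section we prove Proposition~\ref{prop:flat}. We fix a parameter $(t,\kappa)$ over $\cO$.

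\subsection{The obstruction}
Let $\mathcal A_s$ be the quotient of $\cO\otimes T$ by the relations $\Theta_{sj}$, for $j\ne s$. In $\mathcal A_s$ we have $b_j=\sum_{k\in E_{m_{sj}}}b_j^{(k)}$, where $[\ell_s,b_j^{(k)}]=kb_j^{(k)}$. In particular, $\ad\ell_s$ is diagonalizable on $\mathcal A_s$.

\begin{lem}\label{lem:extreme}
Suppose that $m=m_{sj}\ge1$, and put $m'=m_{js}$. The eigenvalues of $\ad\ell_s$ occurring in $\Theta_{js}\in\mathcal A_s$ lie in $E_{(m'+1)m}$. The components with eigenvalues $\pm(m'+1)m$ are
\[
F_{sj}\,\big(b_j^{(\pm m)}\big)^{m'+1}\varphi_\pm(\ell_s),
\]
where the polynomials $\varphi_\pm$ are nonzero modulo $\m$.
\end{lem}

\begin{proof}
A word with $d$ letters $b_j$ contributes eigenvalues in $E_{dm}$. By (P), either $d\equiv m'+1\pmod 2$ or $m$ is even. This proves the first claim.

The extreme components come from the top degree part of $\Pi^j_{m'}$, namely
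\[
(L-R)^\epsilon\prod_{0<k\in E_{m'}}\big(L^2-2\cosh(k\sqrt{t_j})LR+R^2\big).
\]
Put $y=b_j^{(\pm m)}$. We have $y^a\,x_s(\ell_s)\,y^c=y^{a+c}x_s(\ell_s\pm cm)$. So the component in question is $y^{m'+1}(\Delta x_s)(\ell_s)$, where the operator $\Delta$ is obtained by substituting $L=1$ and $R=e^{\pm m\partial}$, with $\partial=d/dX$. Explicitly,
\begin{align*}
\Delta&=(1-e^{\pm m\partial})^\epsilon\prod_{0<k\in E_{m'}}2e^{\pm m\partial}\big(\cosh(m\partial)-\cosh(k\sqrt{t_j})\big)\\
&=v(\partial)\,\partial^\epsilon\prod_{0<k\in E_{m'}}(m^2\partial^2-k^2t_j),
\end{align*}
with $v$ invertible in $\cO[[\partial]]$.

If $m'$ is even, then $\epsilon=1$ and $\partial^2x_s'=t_sx_s'$. If $m'$ is odd, then $s\notin\Iev$, so $\kappa_s=0$ and $\partial^2x_s=t_sx_s$. In both cases $\Delta x_s=F_{sj}\,v(\partial)\partial^\epsilon x_s$.
\end{proof}

Suppose that $\cU_{t,\kappa}$ is a deformation. The extreme components of $\Theta_{js}$ vanish in it. The element $(b_j^{(m)})^{m'+1}\varphi_+(\ell_s)$ is nonzero modulo $\m$, because $\U$ is a domain. In a free $\cO$-module such an element has zero annihilator. Hence $F_{sj}=0$, which proves necessity.

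For the rest of the section we assume that all the $F_{sj}$ vanish.

\subsection{Lifting the syzygies}
A syzygy $z$ of weight $\tau$ \emph{lifts} if there is $\xi\in\cO\otimes M_{\le\tau}$ with $\Theta(\xi)=0$ whose weight $\tau$ component is congruent to $z$ modulo $\m$. The syzygies which lift span a sub-bimodule of $K$. It contains the sub-bimodule $K_0$ generated by the trivial syzygies
\[
S_pa\otimes p'\otimes1-1\otimes p\otimes aS_{p'} .
\]

\begin{lem}\label{lem:lift}
Let $s\in I$, and let $p\in\Sigma$ not be of the form $(s,j)$. Put $N=-\sigma_p(h_s)$. There is a syzygy which lifts and has the form
\[
z_{s,p}=(\ad b_s)^{N+1}(1\otimes p\otimes1)+\big(\text{terms involving the pairs }(s,j)\big).
\]
\end{lem}

\begin{proof}
We claim that the eigenvalues of $\ad\ell_s$ occurring in $\Theta_p\in\mathcal A_s$ lie in $E_N$. If $p=(j,k)$ with $j,k\ne s$, then $N=(m_{jk}+1)m_{sj}+m_{sk}$, and the claim follows from (P). If $p=(j,s)$, then $N=(m_{js}+1)m_{sj}-2$, and the claim follows from Lemma~\ref{lem:extreme}. By \eqref{eq:unit}, we get $\Pi_N^s(L_s,R_s)\Theta_p=0$ in $\mathcal A_s$.

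Order the words by length and then lexicographically, with $b_s$ as the largest letter. The leading words $b_s^{m_{sj}+1}b_j$ of the $\Theta_{sj}$ have coefficient $1$ and do not overlap. By the diamond lemma \cite{Bg78}, the element $\Pi_N^s(L_s,R_s)\Theta_p$ reduces to zero. Reductions do not raise weights. So this element is a combination of products $a\Theta_{sj}a'$ of weight at most $\sigma_p+(N+1)\alpha_s$. The resulting identity is the required $\xi$.
\end{proof}

\begin{lem}\label{lem:gen}
The bimodule $K$ is generated by $K_0$ and the $z_{s,p}$. Hence all homogeneous syzygies lift.
\end{lem}

\begin{proof}
The standard description of the third term of a minimal resolution gives
\[
K/(K_0+T_{>0}K+KT_{>0})\cong\operatorname{Tor}_3^{\f}(\C,\C)=H_3(\n).
\]
Let $w$ have length $3$. Write it as the simple reflection at a node $s$ times an element $w'$ of length $2$. Then $\rho-w'\rho=\sigma_p$ for some $p$, and $N=-\sigma_p(h_s)\ge0$. So $p$ is not of the form $(s,j)$, and $z_{s,p}$ has weight $\sigma_p+(N+1)\alpha_s=\rho-w\rho$. It suffices to show that $z_{s,p}$ is nonzero in the quotient above.

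Define $\pi:M\to\C[L,R]$ by sending $b_s^a\otimes p\otimes b_s^c$ to $L^aR^c$, and all other monomials to $0$. Then $\pi(K_0)=0$ and $\pi(z_{s,p})=(L-R)^{N+1}$. Suppose that $z_{s,p}$ vanishes in the quotient. Then some minimal generator of $K/K_0$ has nonzero image under $\pi$ and has weight $\sigma_p+k\alpha_s$ with $0\le k\le N$.

This means that $w''\rho=w'\rho-k\alpha_s$ for some $w''$ of length $3$. Comparing norms gives $k(k-N-1)=0$. So $k=0$ and $w''=w'$, which is absurd.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flat}}
It remains to show that $\cW$ is $\cO$-independent in $\cU_{t,\kappa}$. Suppose that $\Theta(\xi)$ is a combination of words of $\cW$. Order $Q_+$ totally, by height and then lexicographically. Let $\tau$ be the largest weight occurring in $\xi$, and suppose that $\xi_\tau\in\m^k\otimes M$.

Modulo $\m^{k+1}$, the weight $\tau$ component of $\Theta(\xi)$ lies in $(\m^k/\m^{k+1})\otimes J$. It is also a combination of words of $\cW$, so it is zero. Hence $\xi_\tau$ reduces to an element of $(\m^k/\m^{k+1})\otimes K$.

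By Lemma~\ref{lem:gen}, we can subtract lifts of syzygies so that $\xi_\tau\in\m^{k+1}\otimes M$, without changing $\Theta(\xi)$. After finitely many steps $\xi$ becomes $0$. Therefore $\Theta(\xi)=0$. \qed

\section{Reduction to a standard system}\label{sec:standard}

In this section we prove Proposition~\ref{prop:standard} and Theorem~\ref{thm:rigid}.

\subsection{Derivations}

\begin{lem}\label{lem:der}
\begin{enumerate}
\item If $\delta u$ is nonpositive, then $u$ is the sum of an inner cochain and a cochain $(c_iB_i)_i$.
\item Every derivation $D:\U\to\U_{>0}$ equals $\ad z$ for some $z\in\U_{>0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mu\notin-Q_+$ be a maximal degree of $u$. By \eqref{eq:topdelta}, $u^\mu$ defines a derivation $\f\to\f_{>0}$. It is inner by Proposition~\ref{prop:vanish}. Subtracting the corresponding inner cochain replaces $\mu$ by smaller degrees. Repeat until $u$ is nonpositive.

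(2) By (1), we may assume that $D(B_i)=c_iB_i$. Choose $j$ with $m=m_{ij}\ge1$, and apply $D$ to $[B_i,B_j^{(m)}]=mB_j^{(m)}$. This gives
\[
c_im\,B_j^{(m)}+(\ad B_i-m)D\big(B_j^{(m)}\big)=0 .
\]
Projecting onto the eigenvalue $m$ shows that $c_i=0$.
\end{proof}

We prove Proposition~\ref{prop:standard} by induction on $\dim\cO$. The case $\cO=\C$ is clear. Otherwise choose $0\ne\eta\in\m$ with $\m\eta=0$, and identify $\eta\,\cU$ with $\eta\U$.

Take a standard system in $\cU/\eta\,\cU$. Lift its parameter to $\cO$, and lift its generators to elements $b_i\in\ker\varepsilon$. Then
\[
\Theta_p(b)=\eta\,r_p
\]
for a $2$-cochain $r$. Replacing $b_i$ by $b_i+\eta u_i$ replaces $r$ by $r+\delta u$. So the cochains $r$ arising from all choices of the lifts form an affine space.

\subsection{Bounding the relations}

\begin{lem}\label{lem:bound}
The lifts $b_i$ can be chosen so that $r$ is nonpositive.
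\end{lem}

\begin{proof}
Let $\mu\notin-Q_+$ be a maximal degree of $r$. For $\xi\in M$, let $r(\xi)\in\U$ be its image under $a\otimes p\otimes a'\mapsto ar_pa'$. Define $r^\mu(\xi)\in\f$ in the same way.

Let $z$ be a syzygy of weight $\tau$. Then $\Theta(z)\in\m\otimes T_\tau+\cO\otimes T_{<\tau}$. By \eqref{eq:rewrite}, there is $\xi\in\m\otimes M_\tau+\cO\otimes M_{<\tau}$ such that $\Theta(z-\xi)$ is a combination of words of $\cW$ of weight $\le\tau$. Evaluate this in $\cU$, where $\cW$ is a basis. We find that $r(z)-r(\bar\xi)$ has only components of weight $\le\tau$. Here $\bar\xi\in M_{<\tau}$ is the reduction of $\xi$ modulo $\m$.

Now take the component of weight $\tau+\mu$, which is not $\le\tau$. By the maximality of $\mu$, that of $r(\bar\xi)$ is zero and that of $r(z)$ is $r^\mu(z)$. Hence $r^\mu(z)=0$.

So $r^\mu$ defines a bimodule map $J/J^2\to\f_{>0}$, and thus a class in $\HH^2(\f,\f_{>0})_\mu$. This group vanishes by Proposition~\ref{prop:vanish}. Hence $r_p^\mu=D(S_p)$ for a derivation $D:T\to\f_{>0}$ of weight $\mu$. By \eqref{eq:topdelta}, a change of the lifts replaces $\mu$ by smaller degrees. Repeat.
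\end{proof}

\subsection{Sign symmetry}
Put $\ell_s=x_s^{-1}(b_s)$. On the quotients $\m^k\cU/\m^{k+1}\cU$, the operator $\ad\ell_s$ acts as $\ad B_s$. So it is locally finite on $\cU$, with integer eigenvalues. Its semisimple part $\partial_s$ is an $\cO$-linear derivation which preserves $\ker\varepsilon$. Modulo $\eta$, the operator $\ad\ell_s$ is diagonalizable. Therefore
\begin{equation}\label{eq:Jordan}
\ad\ell_s=\partial_s+\eta D_s
\end{equation}
for a derivation $D_s:\U\to\U_{>0}$.

Let $\theta_s$ be the automorphism of $\U$ with $\theta_s(B_j)=(-1)^{a_{sj}}B_j$.

\begin{lem}\label{lem:sign}
The lifts can be chosen so that $r$ is nonpositive and $\theta_s(r_p)=(-1)^{\sigma_p(h_s)}r_p$ for all $s$ and $p$.
\end{lem}

\begin{proof}
The automorphism $\tilde\theta_s=(-1)^{\partial_s}$ of $\cU$ lifts $\theta_s$. The elements $b_j'=(-1)^{a_{sj}}\tilde\theta_s(b_j)$ lie in $\ker\varepsilon$ and are congruent to the $b_j$ modulo $\eta$. By (P),
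\[
\Theta_p(b')=\eta\,(-1)^{\sigma_p(h_s)}\theta_s(r_p).
\]
So the affine space of cochains $r$ is stable under the involutions $(r_p)\mapsto((-1)^{\sigma_p(h_s)}\theta_s(r_p))$. These commute and preserve nonpositivity. Average the cochain of Lemma~\ref{lem:bound} over the finite group they generate.
\end{proof}

\subsection{Existence}
Choose the lifts as in Lemma~\ref{lem:sign}, and fix $s$. By Lemma~\ref{lem:der}, $D_s=\ad z$ for some $z\in\U_{>0}$, and $[z,B_s]=0$.

Let $j\ne s$ and $m=m_{sj}$. By \eqref{eq:unit}, we have $P_m(\ad\ell_s)b_j=\eta r_{sj}$. By \eqref{eq:nonpos}, the eigenvalues of $\ad B_s$ occurring in $r_{sj}$ lie in $E_m\cup\{0\}$. By Lemma~\ref{lem:sign} they are congruent to $m$ modulo $2$, so they lie in $E_m$.

Project onto the eigenspace of $\partial_s$ with eigenvalue $k$. Using \eqref{eq:Jordan}, we get
\[
P_m(k)\,b_j^{(k)}+\eta P_m'(k)\,[z,B_j^{(k)}]=\eta\,r_{sj}^{(k)} .
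\]
For $k\notin E_m$, this gives $b_j^{(k)}=0$. Together with the remaining values of $k$, we obtain
\begin{equation}\label{eq:r}
P_m(\partial_s)\,b_j=0,\qquad r_{sj}=\sum_{k\in E_m}P_m'(k)\,[z,B_j^{(k)}].
\end{equation}

\begin{lem}\label{lem:cubic}
We have $z=z_1B_s+z_2B_s^2+z_3B_s^3$ with $z_1,z_2,z_3\in\C$. Moreover, $z_2=0$ if $s\notin\Iev$.
\end{lem}

\begin{proof}
By \eqref{eq:r}, the element $[z,B_j]$ is obtained from $r_{sj}$ by applying a polynomial in $\ad B_s$. So its weights lie in $\N\alpha_s\cup(\N\alpha_s+\alpha_j)$.

Let $\beta$ be a maximal weight occurring in $z$, with component $z^\beta\in\f_{>0}$. Since $\HH^0(\f,\f_{>0})=0$, we have $[z^\beta,e_j]\ne0$ for some $j$. This is the component of $[z,B_j]$ of weight $\beta+\alpha_j$. Hence $j\ne s$ and $\beta\in\N\alpha_s$. It follows that $z=z(B_s)$ is a polynomial in $B_s$.

Now choose $j$ with $m=m_{sj}\ge1$. Write $R$ for right multiplication by $B_s$, and put $y=\ad B_s$. Then \eqref{eq:r} becomes
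\[
r_{sj}=\sum_{k\in E_m}\big(z(R+k)-z(R)\big)\frac{P_m(y)}{y-k}\,B_j .
\]
The elements $R^ay^cB_j$ with $0\le c\le m$, together with the powers of $B_s$, are linearly independent, since their leading terms in $\f$ are. The coefficient of $y^mB_j$ in $r_{sj}$ is
\[
\psi(R)=\sum_{k\in E_m}\big(z(R+k)-z(R)\big)=\sum_{n\ge1}\Big(\sum_{k\in E_m}k^{2n}\Big)\frac{z^{(2n)}(R)}{(2n)!}.
\]
If $\deg z\ge2$, this has degree $\deg z-2$. But $r$ is nonpositive, and reduction modulo $P_m(y)$ does not raise the total degree in $R$ and $y$. So $\deg\psi\le1$, and hence $\deg z\le3$.

If $s\notin\Iev$, choose $i$ with $a_{is}$ odd. The symmetry under $\theta_i$ allows only terms $R^ay^cB_j$ with $a+c\equiv m+1\pmod2$. So $\psi(0)=0$, which means that $z_2=0$.
\end{proof}

Put $\ell_s'=\ell_s-\eta z$ and $b_s'=(1-\eta z_1)b_s$. Then $\ad\ell_s'=\partial_s$, and
\[
b_s'=x_s(\ell_s')+\eta\big(z_2{\ell_s'}^2+z_3{\ell_s'}^3\big).
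\]
The right-hand side is the value at $\ell_s'$ of the polynomial $x$ with parameters $t_s+6\eta z_3$ and $\kappa_s+2\eta z_2$.

Make this change for every $s$. Each $b_j'$ is a scalar multiple of $b_j$, so \eqref{eq:r} gives $P_{m_{sj}}(\ad\ell'_s)b_j'=0$. We have constructed a standard system in $\cU$.

\subsection{Uniqueness}
Let $(t,\kappa,b)$ and $(t',\kappa',b')$ be standard systems in $\cU$. By induction, after a conjugation, we may assume that they agree modulo $\eta$. Write
\[
b_i'=b_i+\eta u_i,\qquad t_i'=t_i+\eta\,\dot t_i,\qquad \kappa_i'=\kappa_i+\eta\,\dot\kappa_i .
\]
Let $\Theta'_p$ be the relations for the second parameter. Then
\[
0=\Theta'_p(b')=(\Theta'_p-\Theta_p)(b)+\eta(\delta u)_p,
\]
so $\delta u$ is nonpositive. By Lemma~\ref{lem:der}(1), after conjugating by an element of $1+\eta\U$, we have $u_i=c_iB_i$. Solving for $\ell'_s$ gives
\[
\ell_s'=\ell_s+\eta z,\qquad z=c_sB_s-\tfrac12\dot\kappa_sB_s^2-\tfrac16\dot t_sB_s^3 .
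\]
The operators $\ad\ell_s$ and $\ad\ell'_s$ commute and are diagonalizable. Their difference $\eta\ad z$ is nilpotent, so it is zero. For $j$ with $m=m_{sj}\ge1$, we have
\begin{equation}\label{eq:shift}
[z(B_s),B_j^{(m)}]=B_j^{(m)}\big(z(B_s+m)-z(B_s)\big).
\end{equation}
Hence $z=0$, and the two systems coincide. This completes the proof of Proposition~\ref{prop:standard}. \qed

\subsection{Proof of Theorem~\ref{thm:rigid}}\label{subsec:rigid}
Let $\fk_\eta$ be a deformation of the Lie algebra $\fk$ over $\cO=\C[\eta]/(\eta^2)$. By the PBW theorem, $U(\fk_\eta)$ is an augmented deformation of $\U$. Choose a standard system in it, and write $b_i=y_i+\eta u_i$ with $y_i\in\fk_\eta$ and $u_i\in\U_{>0}$.

Since $\Theta_{ij}(b)=0$, we have $P_{m_{ij}}(\ad b_i)b_j=\eta r_{ij}$ with $r$ nonpositive. On the other hand, $P_{m_{ij}}(\ad y_i)y_j\in\eta\fk$. So $\delta u-r$ takes values in $\fk$.

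Use symmetrization to write $\U_{>0}=\fk\oplus\bigoplus_{n\ge2}\Sym^n\fk$, and let $\mathrm{pr}$ be the projection onto the second summand. It commutes with $\ad\fk$, and hence with $\delta$. It does not raise weights, since it is induced by the analogous graded projection of $T$. Thus $\delta(\mathrm{pr}\,u)=\mathrm{pr}\,r$ is nonpositive. By Lemma~\ref{lem:der}(1), $\mathrm{pr}\,u$ is inner. After a conjugation, we may therefore assume that $b_i\in\fk_\eta$.

Now $b_s=\ell_s+\eta z(B_s)$, where $\eta z(X)=\frac12\kappa_sX^2+\frac16t_sX^3$. The operator $\ad b_s$ preserves $\fk_\eta$, and so does its nilpotent part $\eta\ad z$. Hence $[z,\fk]\subset\fk$, and \eqref{eq:shift} forces $z=0$.

So the $b_i$ satisfy \eqref{eq:Serre}. They define an isomorphism $\cO\otimes\fk\to\fk_\eta$ which is the identity modulo $\eta$. Hence $H^2(\fk,\fk)=0$. \qed

\appendix

\section{Comparison with the $\imath$Serre relations}\label{sec:app}

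Take $\kappa=0$ and $t_i=d_i^2t$, and put $q_i=e^{d_i\sqrt t}$. Fix $i\neq j$, put $m=m_{ij}$, and write $[n]=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. Divide each generator $b_i$ by the unit $\sinh(\sqrt{t_i})/\sqrt{t_i}$. Up to a unit, $\Pi_m^i$ then becomes
\[
\Pi=(L-R)^\epsilon\prod_{0<k\in E_m}\big(L^2-(q_i^k+q_i^{-k})LR+R^2-[k]^2\big).
\]

By \cite[Theorem 3.1]{CLW18}, the split $\imath$quantum group with parameters $\varsigma_i=q_i^{-1}$ is presented by the relations $\Pi'(L_i,R_i)B_j=0$, where
\[
\Pi'=\sum_{n=0}^{m+1}(-1)^n\frac{[m+1]!}{[n]!\,[m+1-n]!}\,\pi_{n,m}(L)\,\pi_{m+1-n,0}(R).
\]
Here $\pi_{n,p}/[n]!$ is the $n$-th $\imath$divided power of parity $p$. The polynomial $\pi_{n,p}$ is monic, has degree and parity $n$, and vanishes at $[v]$ whenever $v\equiv p\pmod2$ and $|v|<n$.

\begin{lem}
We have $\Pi'=(-1)^{m+1}\Pi$.
\end{lem}

\begin{proof}
The top degree parts agree by the $q$-binomial theorem. By parity, the difference $G$ of the two sides has degree at most $m-1$.

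Let $u\equiv m$ and $v\equiv0\pmod2$, with $|u|+|v|\le m$. At the point $([u],[v])$, every summand of $\Pi'$ vanishes, because $n>|u|$ or $m+1-n>|v|$. The polynomial $\Pi$ also vanishes there, because $u-v\in E_m$.

Consider the lines $R=[v]$ for $v=0,2,-2,4,-4,\dots$, in this order. There are at least $m$ of them with $|v|\le m$, and the $a$-th one contains at least $m+1-a$ of our points. Restricting to these lines in turn shows that $G$ is divisible by $m$ distinct linear factors. Hence $G=0$.
\end{proof}

Thus $\U^\imath_t$ is the $\hbar$-adically complete algebra with the generators and relations of the split $\imath$quantum group.

\begin{thebibliography}{DNTY20}

\bibitem[BB10]{BB10} P. Baseilhac and S. Belliard, \emph{Generalized $q$-Onsager algebras and boundary affine Toda field theories}, Lett. Math. Phys. \textbf{93} (2010), 213--228.

\bibitem[BV13]{BV13} P. Baseilhac and T.T. Vu, \emph{Analogues of Lusztig's higher order relations for the $q$-Onsager algebra}, arXiv:1312.3433.

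\bibitem[Bg78]{Bg78} G. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[Be89]{Be89} S. Berman, \emph{On generators and relations for certain involutory subalgebras of Kac--Moody Lie algebras}, Comm. Algebra \textbf{17} (1989), 3165--3185.

\bibitem[BG96]{BG96} A. Braverman and D. Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra \textbf{181} (1996), 315--328.

\bibitem[CLW18]{CLW18} X. Chen, M. Lu and W. Wang, \emph{A Serre presentation for the $\imath$quantum groups}, arXiv:1810.12475.

\bibitem[DC19]{DC19} H. De Clercq, \emph{Defining relations for quantum symmetric pair coideals of Kac--Moody type}, arXiv:1912.05368.

\bibitem[DNTY20]{DNTY20} K. De Commer, S. Neshveyev, L. Tuset and M. Yamashita, \emph{Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik--Zamolodchikov equations and Letzter--Kolb coideals}, arXiv:2009.06018.

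\bibitem[Fi84]{Fi84} A. Fialowski, \emph{Deformations of nilpotent Kac--Moody algebras}, Studia Sci. Math. Hungar. \textbf{19} (1984).

\bibitem[GL76]{GL76} H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[Kac90]{Kac90} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KNV18]{KNV18} A. Kleinschmidt, H. Nicolai and A. Vigan\`o, \emph{On spinorial representations of involutory subalgebras of Kac--Moody algebras}, arXiv:1811.11659.

\bibitem[Ko14]{Ko14} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[KY21]{KY21} S. Kolb and M. Yakimov, \emph{Defining relations of quantum symmetric pair coideal subalgebras}, arXiv:2104.05625.

\bibitem[Le02]{Le02} G. Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43}, Cambridge University Press, 2002, 117--165.

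\bibitem[MZ08]{MZ08} J. Morita and K. Zhao, \emph{Automorphisms and derivations of Borel subalgebras and their nilradicals in Kac--Moody algebras}, arXiv:0806.4922.

\bibitem[St18]{St18} J. Stokman, \emph{Generalized Onsager algebras}, arXiv:1810.07408.

\bibitem[Te01]{Te01} P. Terwilliger, \emph{Two relations that generalize the $q$-Serre relations and the Dolan--Grady relations}, in: Physics and Combinatorics 1999 (Nagoya), World Scientific, 2001, 377--398.

\end{thebibliography}

\end{document}
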